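\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\p}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\oo}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\Sym}{\operatorname{Sym}}
\numberwithin{equation}{section}

\begin{document}
\title[Identifiable polynomial vectors]{Identifiable polynomial vectors:\\ pairs, triples and finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in four or more variables, a general vector of at most three
forms of arbitrary degrees $\ge2$ has a unique Waring decomposition only in two
classical cases: two quadrics, and one quaternary cubic. With no restriction on
the number of forms, we prove that each number of variables $\ge3$ admits only
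finitely many identifiable cases, up to a trivial operation.
\end{abstract}
\maketitle

\section{Introduction}

Two general quadrics can be diagonalized together in exactly one way, and a
general cubic surface has exactly one Sylvester pentahedron. This paper is about
how rare such canonical forms are. We work over $\C$, with forms in $n+1$
variables, and put
$$N_d=\binom{n+d}{n},\qquad T_d=N_d-N_{d-1}=\binom{n+d-1}{n-1}.$$

\begin{defn}
Let $\ba=(a_1,\dots,a_r)$ with $2\le a_1\le\dots\le a_r$. A \emph{Waring
decomposition} of a vector $f$ of forms of degrees $\ba$ is an expression
$$f=\sum_{i=1}^k(\lambda_i^1l_i^{a_1},\dots,\lambda_i^rl_i^{a_r}),$$
with $l_i$ linear, taken up to the order of the summands. We call $\ba$
\emph{perfect} if $\sum N_{a_j}=k(n+r)$ for an integer $k$. Then $D(\ba)$ denotes
the number, possibly zero, of decompositions of a general $f$ with $k$ summands.
A perfect $\ba$ is \emph{identifiable} if $D(\ba)=1$, and \emph{reduced} if
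$k<N_{a_1}$.
\end{defn}

By a dimension count, uniqueness for general $f$ requires perfectness. A form of
degree $a$ with $N_a=k$ can be added or deleted without changing $D$. This is the
only way non-reduced identifiable cases arise (Lemma~\ref{lem:red}).

\medskip
\noindent{\bf Question} (\cite[Question 1]{AGMO}). Which $(n,\ba)$ are identifiable?
\medskip

Ciliberto and Russo \cite{CR} gave the answer for $n=1$. For $n=2$ the classical
examples are $(5)$, $(2,2)$, $(2,3)$ and $(2,2,2,2)$. Angelini, Galuppi, Mella and
Ottaviani \cite{AGMO} added $(3,3,4)$, suggested that it is the last example, and
excluded the ternary pairs $(a,a+1)$ with $a>2$. Beorchia and Galuppi \cite{BG}
then classified all ternary pairs, and Angelini \cite{An} excluded the ternary
case $(4,4,4,5)$ by a computer-aided procedure. For $r=1$ the answer is due to
Galuppi and Mella \cite{GM}. Our first result settles pairs and triples in all
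dimensions $n\ge3$.

\begin{thm}\label{thm:A}
Let $n\ge3$ and $r\le3$. Then $\ba$ is identifiable if and only if $\ba=(2,2)$, or
$n=3$ and $\ba=(3)$.
\end{thm}

With \cite{CR,BG}, this completes the classification of identifiable pairs. The
second result allows any number of forms.

\begin{thm}\label{thm:B}
\begin{enumerate}
\item If $n\ge2$ and $\ba$ is identifiable, then $a_r<3\,(n+3)!$. For each $n\ge2$
there are finitely many reduced identifiable $\ba$, of all lengths together.
\item For each $r$ there are finitely many identifiable $(n,\ba)$ with $n\ge2$ and
$\ba\ne(2,2)$ of length $r$.
\end{enumerate}
\end{thm}

Theorems \ref{thm:A} and \ref{thm:B}(2) rest on the following statement, which
includes non-defectivity.

\begin{thm}\label{thm:C}
Let $n\ge3$, $r\ge2$, and let $\ba$ be perfect with $a_1\ge3$, $a_r\ge4$ and
$k\le N_{a_1}$. Assume that $r\le3$, or that
\begin{equation}\tag{$\star$}
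T_{a_r}\ge10n^3r,\quad\text{and either } a_1<a_r\text{ or }r\le a_r.
\end{equation}
Then $D(\ba)\ge2$.
\end{thm}

We do not prove that the known list is complete. For $r\ge4$ infinitely many
cases escape these theorems, for instance vectors of many quadrics.

Theorem \ref{thm:B}(1) is proved in \S\ref{sec:fixed}. As in \cite{MM} and
\cite[Theorem 3.6]{AGMO}, identifiability makes a variety of decompositions
unirational. We compare this with its canonical class. For Theorem \ref{thm:C} we
follow \cite{Me,AGMO} in bounding $D$ by the degree of a tangential projection.
In \S\ref{sec:deg} we degenerate that projection by the differential Horace method
of \cite{AH} and by collisions of points. Collisions and restriction to a
hyperplane were used for one form in \cite{GM}. Here they separate the $r$
components, so that only known interpolation theorems for one form are needed.
The numerical verifications and the low degrees are in \S\ref{sec:pairs}.

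\section{The Secant construction}

\subsection{Secants to a projective bundle}
Let $\p^n$ parametrize the linear forms, and let $S_d$ be the space of forms of
degree $d$ on it. Polynomial vectors form the dual of $V=\bigoplus S_{a_j}$. Those
with one summand form the cone over a $\p^{r-1}$-bundle $X\subset\p(V^*)$ over
$\p^n$, and $D(\ba)$ is the degree of the $k$-secant map of $X$
\cite[\S2.2]{AGMO}. Over an affine chart we write points of $X$ as $(z,\lambda)$.
A section $g=(g_j)\in V$ is singular at $(z,\lambda)$ when
\begin{equation}\label{eq:sing}
g_1(z)=\dots=g_r(z)=0,\qquad \sum\lambda_j\,dg_j(z)=0.
\end{equation}
We write $\be_j$ for the coordinate vectors of $\C^r$.

For perfect $\ba$ put $q_j=N_{a_j}-k$, so that $\sum q_j=nk$. If all degrees are
$b-1$ or $b$, and $r_1$ of them equal $b$, the identity $nN_{b-1}=bT_b$ gives
\begin{equation}\label{eq:Delta}
(n+r)(N_{b-1}-k)=(b-r_1)T_b.
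\end{equation}

\begin{lem}\label{lem:red}
If some $q_j<0$ then $D(\ba)=0$. If $q_j=0$, deleting $a_j$ changes neither $k$
nor $D$.
\end{lem}
\begin{proof}
In the first case the $l_i^{a_j}$ are dependent, so the secant map has positive
dimensional fibers. In the second case $k$ general powers $l_i^{a_j}$ are a basis.
\end{proof}

\begin{lem}\label{lem:sub}
Let $Y\subset X$ be irreducible, spanning a vector space of dimension
$h(\dim Y+1)$. Assume that no nonzero $g\in V$ is singular at $h$ general points
of $Y$ and $k-h$ general points of $X$. If the $h$-secant map of $Y$ is not
birational, then $D(\ba)\ge2$. This is the case if $Y$ dominates an elliptic curve.
\end{lem}
\begin{proof}
The $k$ tangent spaces are independent. By Terracini's Lemma the $h$-secant map of
$Y$ is dominant, and the $k$-secant map of $X$ is \'etale at a general
decomposition supported on these points. The first $h$ summands can be replaced by
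different ones. But an \'etale point of a birational morphism is alone in its
fiber. Finally, if $Y$ dominates an elliptic curve then so does $\Sym^hY$, and the
abstract secant variety of $Y$ is not rational.
\end{proof}
Elliptic curves are a familiar source of second decompositions, see \cite[\S2]{COV}.

\subsection{Tangential projections}
Let $U$ be an $(m+1)$-dimensional space of sections of a line bundle on a smooth
$m$-fold. We write $\deg U$ for the degree of the associated map to $\p^m$, and put
$\deg U=0$ if the map is not dominant.

\begin{lem}\label{lem:semi}
\begin{enumerate}
\item If $U_\delta\to U_0$ in the Grassmannian, then $\deg U_\delta\ge\deg U_0$ for
small $\delta$.
\item If $F$ is a smooth irreducible divisor and $\dim U_{|F}=m$, then
$\deg U\ge\deg U_{|F}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The points of a general fiber are \'etale, so they persist. (2) The points of a
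general fiber of $U_{|F}$ are isolated in their fiber of $U$, so the map is open at
each of them.
\end{proof}

By \cite[Theorem 5.2]{AGMO}, which extends \cite[Theorem 2.1]{Me}, the degree of a
dominant generically finite $k$-secant map is at least the degree of the projection
from $k-1$ general tangent spaces. With Terracini's Lemma and
Lemma~\ref{lem:semi}(1), this gives the following.

\begin{thm}\label{thm:tang}
Let $U\subset V$ be the space of sections singular at some $k-1$ points of $X$. If
$\dim U=n+r$, then $D(\ba)\ge\deg U$.
\end{thm}

\section{Identifiability in a fixed number of variables}\label{sec:fixed}

In this section $n\ge2$, $r\ge2$, and $\ba$ is reduced and identifiable. Let $d_0$
be the least integer with $N_{d_0}\ge k$. Put $q=N_{d_0}-k$ and
$\alpha_j=a_j-d_0\ge0$.

\begin{prop}\label{prop:K}
We have $\alpha_2+\dots+\alpha_r\le n$. If $d_0\ge3$, then also
$$(r-1)\lfloor q/n\rfloor<n(n+1)d_0^{\,n-1}.$$
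\end{prop}
\begin{proof}
Choose a projective resolution $M\to\Sym^k\p^n$ on which, for $d_0\le d\le a_r$,
the map $Z\mapsto I_Z(d)$ extends to a subbundle $\I_d\subset S_d\otimes\oo_M$ of
corank $k$. Let $\mathcal Q_d$ be the quotient and $\sigma_d=c_1(\mathcal Q_d)$.
Let $\Theta$ be the hyperplane class of the Chow embedding. Both classes are nef.

\emph{Two effective classes.} Since $n\ge2$, the map $(\p^n)^k\to\Sym^k\p^n$ is
\'etale in codimension one. The quotient has canonical singularities by the
Reid--Tai criterion, as a nontrivial permutation has age at least $n/2$. Hence
$K_M+(n+1)\Theta$ is numerically equivalent to an effective $\mathbb Q$-divisor.

Multiplication by $x\in S_1$ maps $\mathcal Q_d$ to $\mathcal Q_{d+1}$. Its
determinant, as a polynomial in $x$, is proportional to the Chow form
$\prod_{z\in Z}x(z)$. The Chow form is nowhere the zero polynomial, so the ratio is
a nonzero regular section of $\sigma_{d+1}-\sigma_d-\Theta$.

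\emph{A rational curve.} General forms $f_2,\dots,f_r$ give a general section of
the globally generated bundle $\bigoplus_{j\ge2}\I_{a_j}^*$. Its zero scheme $B$ is
smooth of dimension $q_1>0$, and $K_B=(K_M+\sum_{j\ge2}\sigma_{a_j})_{|B}$. Send
$[f_1]$ to the support $Z$ of the unique decomposition of $(f_1,\dots,f_r)$. The
fiber over $Z$ lies in a $\p^{k-1}$, so this rational map dominates a component of
$B$.

Let $\gamma\colon\p^1\to B$ be its restriction to a general line. The tangent
bundle of projective space is ample, so $K_B\cdot\gamma<0$. Put
$\theta=\Theta\cdot\gamma$ and $\kappa=\sigma_{d_0}\cdot\gamma$. The curve passes
through a general point of $M$, so the effective classes above give
$$0>K_B\cdot\gamma\ge\Big(\sum_{j\ge2}\alpha_j-n-1\Big)\theta+(r-1)\kappa .$$
This proves the first assertion, and also $(r-1)\kappa<(n+1)\theta$.

\emph{A bound for $\theta$.} Assume $t=\lfloor q/n\rfloor\ge1$. Write
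$\gamma^*\I_{d_0}=\bigoplus\oo(-\kappa_i)$, with $\kappa_i\ge0$ and
$\sum\kappa_i=\kappa$, and put $m=\lfloor\kappa/t\rfloor$. At a general point $Z$ of
the curve, the summands with $\kappa_i\le m$ span a subspace $G\subset I_Z(d_0)$ of
codimension less than $t$.

Since $t<k$, the Alexander--Hirschowitz theorem shows that $I_Z(d_0)$ surjects onto
the sum of the cotangent spaces at any $t$ points of $Z$. So the differentials of
$G$ span the cotangent space at some point of $Z$. Now $G$ depends only on $f$ and
the line, while monodromy in $f$ is transitive on $Z$. Hence they span at every
point of $Z$.

It follows that the curve in $\p^n\times\p^1$ swept out by the sets $Z$ is a union
of components of an intersection of $n$ divisors of bidegree $(d_0,m)$. B\'ezout's
theorem gives $\theta\le nd_0^{\,n-1}\kappa/t$, and the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(1)]
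We may assume $\ba$ reduced. If $r=1$, then $(n,a_1)$ is $(2,5)$ or $(3,3)$ by
\cite[Theorem 1]{GM}, so let $r\ge2$. At most $n+1$ of the $\alpha_j$ are positive.
At most $k$ are zero, because the corresponding general forms lie in a proper
subspace of dimension $k$. Thus $r\le k+n+1$ and $a_r\le d_0+n$. It suffices to
prove $d_0<3n\,(n+2)!$, and we may assume $d_0\ge5n^2$.

We have $\sum\alpha_j\le2n$ and $(1+n/d_0)^{2n}<3/2$, so
$$(n+r)q=nN_{d_0}-\sum_j(N_{a_j}-N_{d_0})>(n-\tfrac12)N_{d_0}.$$
As $n+r\le N_{d_0}+3n$ and $N_{d_0}>6n^2$, this forces $q\ge n$. Then
$q<2n\lfloor q/n\rfloor$. Using $n+r\le(n+2)(r-1)$ and Proposition \ref{prop:K}, we
get
$$(n-\tfrac12)\,d_0^{\,n}/n!<2n^2(n+1)(n+2)\,d_0^{\,n-1},$$
which gives the bound.
\end{proof}

\section{A degeneration of the tangential projection}\label{sec:deg}

From now on $n\ge3$.

\subsection{One form}
A \emph{partial point} $(p,C)$ is the subscheme of the double point at $p$ defined
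by a proper nonzero subspace $C$ of the tangent space. Let $\ell_d(t)$ be the
dimension of the subspace of $S_d$ singular at $t$ general points. Then
$\ell_2(t)=\binom{n+2-t}2$ for $t\le n$, and $\ell_2(t)=0$ for $t>n$. We use the
following results.

\begin{itemize}
\item[(I)] \cite{AH} For $d\ge3$ we have $\ell_d(t)=\max\{0,N_d-(n+1)t\}$, except that
$\ell_d(t)=1$ for $(n,d,t)=(3,4,9),(4,3,7),(4,4,14)$.
\item[(II)] \cite[Theorem 1.1]{BO} Let $d\ge3$. A general union of simple, partial and
double points of $\p^m$ imposes independent conditions in degree $d$ if its length is
less than $\binom{m+d}m$. Equality is allowed if $d\ge5$.
\item[(III)] \cite[Theorem 1.1]{Ba} Let $m\ge3$, $d\ge4$, $(m+1)u<\binom{m+d}m$ and
$(m,d,u)\ne(3,4,8)$. The general hypersurface of degree $d$ singular at $u$ general
points of $\p^m$ is smooth elsewhere, hence irreducible.
\item[(IV)] \cite{AC} If $3u<\binom{d+2}2$, $u\le\binom{d-1}2$ and $(d,u)\ne(6,9)$,
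there is an irreducible plane curve of degree $d$ with nodes at $u$ general points.
\end{itemize}

\begin{lem}\label{lem:trace}
Let $U$ be the space of forms of degree $d\ge3$ on $\p^m$, $m\ge2$, containing a
general union of $u-1$ double points, some partial points and $e$ simple points, of
total length $\binom{m+d}m-m-1$. Assume $e\ge2$, with $d\ge5$ if $m=2$; or $e=1$,
$m=2$ and $d\ge7$. Then $\dim U=m+1$ and $\deg U\ge2$.
\end{lem}
\begin{proof}
Drop the simple points to get a space $U^+$. By (II), also applied with one more
double point, $U^+$ defines a generically finite map $\varphi$ onto a nondegenerate
$Y\subset\p^{m+e}$. Projecting from $e$ general points of $Y$, the Trisecant Lemma
gives $\deg U=(\deg Y-e)\deg\varphi\ge1$.

Suppose $\deg U=1$. Then $\varphi$ is birational and $Y$ has minimal degree. So $Y$
is a rational normal scroll or the Veronese surface, or a cone over one of them
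\cite{EH}. A hyperplane section tangent at a general point then has two components
through that point, or a multiple one. Hence every form in $U^+$ singular at a
general point $z$ is reducible.

By (II), a general such form $g$ is smooth at the supports of the partial points.
So every form near $g$ that is singular at the same $u$ points contains nearby
partial points, and is reducible too. Thus all forms singular at $u$ general points
are reducible. For $d\ge4$ this contradicts (III) or (IV), unless $(m,d,u)=(3,4,8)$.
In that case $U^+$ cuts a series with moving part of degree at most $2$ on the
elliptic quartic through the eight points, so $\varphi$ is not birational.

Let $d=3$. If $u\le m+1$, the irreducible cubic $\sum_{i<j<l}x_ix_jx_l$ gives a
contradiction. If $u>m+1$, the points lie on no hyperplane, and no quadric is
singular at all of them. A fixed divisor would have the same multiplicity at each
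point, so there is none. The system is not composed with a pencil of hyperplanes
either. Its general member is therefore irreducible, by Bertini's theorem.
\end{proof}

Fix the hyperplane $H=\{x_n=0\}$. Consider a scheme $Z$ of length $N_d$, $d\ge3$,
made of $t$ general double points, $y$ general points, and a part of length $L$
supported at general points of $H$. The last part consists of some simple points and
$x$ nonreduced subschemes of double points. Call $Z$ \emph{good} if it lies on no
hypersurface of degree $d$.

\begin{lem}\label{lem:good}
The scheme $Z$ is good if
\begin{itemize}
\item[($\alpha$)] its nonreduced part imposes independent conditions, and
\item[($\beta$)] $\ell_{d-1}(t)\le y$.
\end{itemize}
Condition $(\alpha)$ holds if $(n+1)(t+x)<N_d$ and either $x\le n$, or $x=n+1$ and
$d\ge4$. Condition $(\beta)$ holds if $t=0$ and $L\le T_d$. For $d\ge4$ it also holds
if $y>0$ and $L\le T_d$, or if $L\le T_d-2$.
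\end{lem}
\begin{proof}
Among the forms containing the nonreduced part, those vanishing on $H$ form a space
of dimension at most $y$. So the simple points on $H$ impose independent conditions,
and then so do the $y$ general points. The assertions on $(\beta)$ follow from (I)
and $(n+1)t+y=N_{d-1}+T_d-L$. For $x\le n$, condition $(\alpha)$ follows from (I),
since any $n$ points lie on a hyperplane.

Let $x=n+1$ and $d\ge4$. Then $N_{d-1}>d(n+1)$, that is, $(n+1)(n+d)<N_d$. After
adding double points we may thus assume $t+x\ge n+d$. Take $t+x-1$ general points. By
(I), there are $n+1$ forms singular at them with nonzero Jacobian, of degree
$(n+1)(d-1)$. If $(\alpha)$ failed, the Jacobian would vanish on the hyperplane
spanned by any $n$ of the points. There are at least $N_{d-1}$ such hyperplanes,
which is too many.
\end{proof}

\subsection{Several forms}
Let $\ba$ be reduced, with $r\ge2$ and $a_1\ge3$, and put $b=a_r$. For $j<r$ let
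$w_j\in[0,n-1]$ be the residue of $-q_j$ modulo $n$, and let $w=\sum w_j$.

\begin{lem}\label{lem:w0}
If $w=0$ then $D(\ba)\ge2$.
\end{lem}
\begin{proof}
All $q_j$ are divisible by $n$. Take $k$ general points of $\p^n$, give $q_j/n$ of
them $\lambda=\be_j$, and omit one with $\lambda=\be_1$. The equations \eqref{eq:sing}
split. By (II) each component $j>1$ contributes one section. The first contributes a
system as in Lemma \ref{lem:trace}, with $m=n$ and $e\ge k/2\ge2$. Apply
Theorem~\ref{thm:tang}.
\end{proof}

When $w>0$, some points must be shared between two components. The indices $j<r$ may
now be taken in any order. Choose integers $v_j$ with
$\min\{1,w_j\}\le v_j\le\min\{w_j,\lceil q_j/n\rceil\}$, and put
$$c_j=w_j-v_j,\qquad t_j=\lceil q_j/n\rceil-v_j,\qquad\text{so that}\quad
q_j=nt_j+(n-1)v_j-c_j.$$
Suppose there are integers $u\ge1$, $\varepsilon\ge0$, $0\le\sigma\le t_1$ and
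$t_r\ge\sum c_j$ with
\begin{equation}\label{eq:par}
T_b=nu+w+\varepsilon+\sigma,\qquad N_{b-1}-k+\sigma=nt_r+(n-1)\varepsilon .
\end{equation}
Since $\sum q_j=nk$, both equations impose the same congruence on
$\varepsilon+\sigma$, and $k=\sum_{j\le r}t_j+\sum v_j+u+\varepsilon$. Choose
accordingly $k$ points, general subject to the following:
\begin{itemize}
\item sets $P_j$ of $t_j$ points for $j\le r$, with $\sigma$ points of $P_1$ on $H$;
\item sets $W_j$ ($j<r$), $A$ and $E$ on $H$, of $v_j$, $u$ and $\varepsilon$ points.
\end{itemize}
If $c_j>0$, fix $p_j\in W_j$ and a general subspace $C_j\subset T_{p_j}H$ of dimension
$c_j\le n-2$. Define schemes $Z_j$ of length $N_{a_j}$ as follows.
\begin{itemize}
\item $Z_r$, of length $N_{b-1}$ instead, is double at $P_r$, double inside $H$ at $E$,
and simple at the other points, with $P_1\cap H$ omitted.
\item $Z_j$, for $j<r$, is double at $P_j$, double inside $H$ at $W_j$, equal to
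$(p_i,C_i)$ at $p_i$ for $i<j$, and simple at the other points, with the first
$c_1+\dots+c_j$ points of $P_r$ omitted.
\end{itemize}
Finally put $e=\varepsilon+\sigma+\sum v_j-\#\{j:c_j>0\}$.

\begin{prop}\label{prop:main}
Let $b\ge4$, and $b\ge5$ if $n=3$. Assume $e\ge2$, or $e=1$, $n=3$ and $b\ge7$. If
$Z_1,\dots,Z_r$ are good, then $D(\ba)\ge2$.
\end{prop}
\begin{proof}
Fix $z\in A$. No condition will be imposed at $z$. Write $d_H$ for the differential
along $H$. For $1\le j\le r$ let $U_j$ be the space of tuples $(g_j,\dots,g_{r-1},h)$,
with $g_l\in S_{a_l}$ and $h$ a form of degree $b$ on $H$, such that:
\begin{itemize}
\item each $g_l$ is singular on $P_l$, and vanishes at all the points except $z$ and the
first $c_1+\dots+c_{j-1}$ points of $P_r$;
\item $h$ is singular on $A\setminus z$, and vanishes at the points on $H$ other than $z$;
\item $d_Hg_l+d_Hh=0$ on $W_l$, for $l\ge j$;
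\item $h$ and all $g_l$ contain $(p_i,C_i)$, for $i<j$.
\end{itemize}

\emph{Step 1.} We show by descending induction that these equations are independent,
that $\dim U_j=n+r-j$, that restriction to $H$ is injective on $U_j$, and that
$\deg U_{j|H}\ge2$ on the corresponding $\p^{r-j}$-bundle over $H$. For $j=r$ this is
Lemma \ref{lem:trace} with $m=n-1$.

For $j<r$, let the next $c_j$ points of $P_r$ tend to $p_j$ along a basis of $C_j$.
These points do not occur in the equations for $h$. Their equations tend to
$dg_l(C_j)=0$, $l\ge j$. Given the equations on $W_j$, the condition $dg_j(C_j)=0$ is
equivalent to $dh(C_j)=0$. So the limit system consists of the equations of $U_{j+1}$,
together with equations prescribing $g_j$ on $Z_j\setminus z$ linearly in terms of $h$.

Since $Z_j$ is good, the limit equations are independent. Their solution space
surjects onto $U_{j+1}$, and the kernel is spanned by one form $g_j$ with
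$g_j(z)\ne0$. Hence this space restricts injectively to $H$. Lemma \ref{lem:semi}(2) for
the divisor $\lambda_j=0$, followed by Lemma \ref{lem:semi}(1), completes the induction.

\emph{Step 2.} Use affine coordinates $(x',x_n)$, and let $\delta\ne0$ be small. Move
the points of $E$ to the hyperplane $x_n=\delta$. Lift the points to $X$ with
$\lambda=\be_j$ on $P_j$, $\lambda=\be_r$ on $A\cup E$, and $\lambda=\delta\be_j+\be_r$
on $W_j$. Let $U(\delta)$ be the space of sections singular at all of them except $z$.
Write
$$g_r=\delta h(x')+x_n\rho,\qquad\rho\in S_{b-1}.$$
At a point of $E$, the equations for $g_r$ read $h+\rho=0$, $d_Hh+d_H\rho=0$ and
$\rho+\delta\partial_n\rho=0$. At a point of $W_j$ they read $h=0$, $d_Hg_j+d_Hh=0$ and
$\rho+\delta\partial_ng_j=0$. At the points of the $P_j$ off $H$, the term $\delta h$
disappears in the limit.

Thus, as $\delta\to0$, the equations \eqref{eq:sing} tend to those of $U_1$, together
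with equations prescribing $\rho$ on $Z_r\setminus z$ linearly in terms of $h$. Since
$Z_r$ is good, these are independent. Their solution space surjects onto $U_1$, and the
kernel is spanned by one $\rho$ with $\rho(z)\ne0$. In particular
$\dim U(\delta)=n+r$.

Now substitute $\delta x_n$ for $x_n$ and divide the last component by $\delta$. This
is an automorphism of $X$. The transformed spaces tend to the $(n+r)$-dimensional space
of the sections
$$\big(g_1(x',0),\dots,g_{r-1}(x',0),\ h(x')+x_n\rho(x',0)\big),$$
whose restriction to $x_n=0$ is $U_{1|H}$. Lemma \ref{lem:semi} gives
$\deg U(\delta)\ge2$, and Theorem \ref{thm:tang} concludes.
\end{proof}

We take $\sigma=0$ in all applications but one. The invariants $L$ and $y$ of the
schemes $Z_j$ then satisfy
\begin{equation}\label{eq:L}
\begin{aligned}
L_j&\le u+\varepsilon+w+nv_j-w_j, & y_j&=\textstyle\sum_{i\ne j}t_i-\sum_{i\le j}c_i\quad(j<r),\\
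L_r&=u+n\varepsilon+\textstyle\sum v_j, & y_r&=\textstyle\sum_{i<r}t_i .
\end{aligned}
\end{equation}
Each $Z_j$ has at least $u$ simple points. So the inequality $(n+1)(t+x)<N_d$ of
Lemma \ref{lem:good} holds whenever completing the $x$ nonreduced schemes on $H$ to
double points adds less than $u$ to the length.

\section{Identifiability of pairs and triples}\label{sec:pairs}

We prove Theorem \ref{thm:C} in \S\S\ref{ss:near}--\ref{ss:special}. Its hypotheses
and \eqref{eq:Delta} give $\Delta:=N_{b-1}-k\ge0$, where $b=a_r$. Delete the degrees
with $q_j=0$. If one form remains, then $k=N_{a_1}\ge20$, and the result follows from
(I) and \cite[Theorem 1]{GM}. So we assume that $\ba$ is reduced with $r\ge2$, and by
Lemma \ref{lem:w0} that $w>0$. Three cases are postponed to \S\ref{ss:special}:
$(3,4,4)$ for $n=3$, and $(3,3,5)$ for $n=3,10$. In the others we apply
Proposition \ref{prop:main}.

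\subsection{The case $a_1\ge b-1$}\label{ss:near}
For $n=3$, $b=4$ the perfect pairs and triples are $(3,4)$ and $(4,4)$, which have
$w=0$, and $(3,4,4)$. So $b\ge5$ if $n=3$.

Take $v_j=w_j$ and $\varepsilon\in[0,n-1]$. Then $e=\varepsilon+w\ge2$. Indeed, if
$\varepsilon=0$ and $w=1$, then exactly two forms have degree $b$, both with
$q_j\equiv-1$, and the other $q_j$ are divisible by $n$. This contradicts
$\sum q_j=nk$.

We always have $T_b\ge(n-1)(n+r)+3$. Hence $u\ge n$, which gives $(\alpha)$ for all
$Z_j$. For $j<r$ with $a_j=b$ it also gives $t_j>0$ and $L_j\le T_b-2$, so $Z_j$ is
good. If $a_j=b-1$ then $q_j=\Delta$, so $t_j=t_r$, $v_j=\varepsilon$, and $Z_j$ has the
same type as $Z_r$. It remains to check
\begin{equation}\label{eq:near}
t_r\ge0,\qquad\ell_{b-2}(t_r)\le y_r.
\end{equation}

By \eqref{eq:par}, $L_r\le T_{b-1}$ is equivalent to
$(n+1)\varepsilon+w\le\frac{b-1}bT_{b-1}$. The left side is at most $(n-1)(n+r)$, so
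this holds under $(\star)$, and also for $r\le3$, $b\ge5$. Under $(\star)$, equation
\eqref{eq:Delta} gives either $\Delta=t_r=0$, or $\Delta\ge10n^2$ and $t_r>n$. For
$r\le3$, $b\ge5$ it gives $\Delta\ge2T_5/(n+3)>(n-1)^2$, so $t_r>0$. In all these cases
$y_r>0$, and \eqref{eq:near} follows from Lemma \ref{lem:good}, or from
$\ell_2(t_r)=0$.

Let $b=4$, $r\le3$ and $n\ge4$.
\begin{itemize}
\item If $a_{r-1}=3$, then $\Delta\ge n(n+1)(n+2)/8$. For $n\ge11$ we get $t_r\ge n$,
hence \eqref{eq:near}.
\item If $a_{r-1}=4$, then $y_r\ge t_{r-1}\ge N_2(n+4)/12-(n-1)$, which is at least
$N_2$ for $n\ge10$. Moreover $t_r\ge0$ as soon as $\Delta\ge(n-1)(n-2)$, and this fails
only for $(4,4,4)$ with $n\le16$.
\end{itemize}
The table lists the remaining perfect cases with $w>0$. All satisfy \eqref{eq:near}.
$$\begin{array}{c|c|ccc|c|ccc|ccc}
\ba&(3,4)&\multicolumn{3}{c|}{(3,3,4)}&(4,4)&\multicolumn{3}{c|}{(3,4,4)}&\multicolumn{3}{c}{(4,4,4)}\\\hline
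n&8&4&8&10&8&4&6&8&6&12&15\\
k&66&20&75&121&99&25&56&105&70&364&646\\
t_r&8&3&6&12&3&1&3&4&0&3&2\\
\ell_2(t_r)&1&3&6&0&21&10&10&15&28&55&105\\
y_r&8&6&12&24&46&10&27&51&39&228&412
\end{array}$$
For $(4,4,4)$ with $n=6$ we take $\sigma=1$, $\varepsilon=3$, $u=19$. Then $Z_1$ and $Z_2$
have $x\le5$ and $t\in\{19,20\}$, so they are good.

\subsection{The case $a_1\le b-2$}
Put $s=a_1$. We have $\Delta>T_{b-1}$ and $N_b<(n+1)k<(n+1)N_s$. Take
$\varepsilon\in[2,n+1]$, so that $e\ge2$. If $r\le n+1$, take $v_j=\min\{1,w_j\}$. If
$r>n+1$, take $v_j$ as large as allowed, so that $c_j=0$ or $t_j=0$, and put the indices
with $c_j=0$ first.

\begin{lem}\label{lem:gap}
If $s\ge4$, then $G:=T_s-T_b/n\ge T_s/(5n)$.
\end{lem}
\begin{proof}
Put $\xi_i=n/i$ for $s<i\le b$, $\xi=\sum\xi_i$ and $\nu=1-1/n$. Then
$\prod(1+\xi_i)=N_b/N_s<n+1$. Since $\max\xi_i\le6\xi/11$, the second elementary
symmetric function of the $\xi_i$ is at least $5\xi^2/22$. So $\xi+5\xi^2/22<n$, whence
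$\xi\le7n/10$. Therefore
$$T_b/T_s=\prod(1+\nu\xi_i)\le1+\nu\xi+\nu^2(n-\xi)=n-\nu(1-\xi/n)\le n-\tfrac15.\qedhere$$
\end{proof}

If $s=3$, the inequality $N_b<(n+1)N_3$ forces $b=5$ and $n\le10$, so $(\star)$ fails.
We will also use
$$T_{b-1}-T_b/n=\tfrac{(n-1)(b-1)}{nb}\,T_{b-1}.$$

\emph{Assume $(\star)$.} Then $G\ge T_b/(5n^2)\ge2nr$ and $T_{b-1}\ge10n^2r$. From
\eqref{eq:par} and \eqref{eq:L} we get
$$t_r>\textstyle\sum c_j,\quad u>n^2,\quad L_r\le T_{b-1}-2,\quad
L_j\le T_b/n+2nr\le T_s\ \ (j<r).$$
So $(\beta)$ holds for all $Z_j$. Condition $(\alpha)$ follows from Lemma \ref{lem:good},
except when $r>n+1$ and $c_j>0$. In that case $t_j=0$, and it follows from (II) applied
in $H$.

\emph{Assume $r\le3$ and $s\ge4$.} There is no perfect case with $n=3$ and $b=6$. In all
other cases $T_{b-1}\ge3n^2-4n$, $T_b\ge n^2+4n$ and $T_{b-1}-T_b/n\ge n^2+n+4$. These
give $t_r>\sum c_j$, $u>n+1$ and $L_r\le T_{b-1}-2$. So $(\alpha)$ holds throughout, $Z_r$
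is good, and $y_j>0$. It remains to prove $L_j\le T_s$ for $j<r$.

By \eqref{eq:L} we have $L_j\le T_b/n+3n-2$, so $G\ge3n-2$ suffices. Lemma \ref{lem:gap}
gives this when $T_s\ge5n(3n-2)$. For $9\le n\le15$ and $s=4$ we have $b=6$ and
$G\ge T_4/7>3n$. For the other values of $(n,s)$, the table shows $\lfloor G\rfloor$ at
the largest $b$ with $N_b<(n+1)N_s$.
$$\begin{array}{c|ccccccccc}
n\backslash s&4&5&6&7&8&9&10&11&12\\\hline
3&3&2&6&5&10&9&9&14&14\\
4&5&14&12&29&25\\
5&28&27&67\\
6&49&37&128\\
7&78&216\\
8&115&363
\end{array}$$
Hence $G<3n-2$ only for $n=4$, $(s,b)=(4,7)$, and for $n=3$ with $(s,b)$ among $(4,6)$,
$(4,7)$, $(5,8)$, $(5,9)$, $(6,10)$, $(7,12)$. The only reduced perfect cases here are the
pairs $(4,7)$, $(6,10)$, $(7,12)$ with $n=3$. For them take
$(\varepsilon,u)=(1,11),(4,20),(3,29)$; the first uses $e=1$. Then $L_1=15,27,35$, while
$T_s=15,28,36$.

\emph{Assume $r\le3$ and $s=3$.} The reduced perfect cases with $w>0$ that were not
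postponed are the following. The last two columns refer to the last cubic, which has the
smallest $y_j$ among the cubics.
$$\begin{array}{c|c|c|c|c|c|c|c|c}
n&\ba&k&t_1,\dots,t_r&c_j&\varepsilon&u&\ell_2(t_j)&y_j\\\hline
4&(3,3,5)&28&1,1,9&0,0&2&13&10&10\\
4&(3,4,5)&33&0,9,7&1,2&3&12&15&15\\
5&(3,5)&44&2,14&2&3&24&10&12\\
6&(3,3,5)&70&2,2,20&3,3&4&40&15&16\\
8&(3,3,5)&147&2,2,40&5,5&4&97&28&32
\end{array}$$
The schemes of degree $4$ have $\ell_3(t)=0$, apart from $\ell_3(7)=1\le9$ in the second
row. So all $Z_j$ are good by Lemma \ref{lem:good}.

\subsection{Three special cases}\label{ss:special}

\emph{The case $(3,3,5)$, $n=10$.} Here $k=275$, $(t_1,t_2,t_3)=(1,1,69)$, $c_1=c_2=8$,
$\varepsilon=4$ and $u=198$. The scheme $Z_3$ is good, but $Z_2$ misses $(\beta)$ by one.
We change the collision at $p_1$ in Step 1.

Let $P_1=\{o\}$. Let eight points of $P_3$ tend to $p_1$ along a basis of a general
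$8$-dimensional $C\subset T_{p_1}\p^{10}$. Let a ninth tend to a general point $o'$ of the
line $op_1$. For the cubic $g_1$, vanishing at $o'$ means that $dg_1(p_1)$ kills the
direction of this line. That direction and $C$ span a space meeting $T_{p_1}H$ in a general
$C_1$ of dimension $8$. So the proof goes through if the following two schemes are good.

The new $Z_1$ is double at $o$ and $p_1$, and has $y=61\ge\ell_2(1)=55$. It is good by
Lemma \ref{lem:good}. The new $Z_2$ contains $o'$, and has $(p_1,C)$ in place of
$(p_1,C_1)$. Its nonreduced part together with $o,o'$ imposes independent conditions,
since for $o'\to o$ it lies in four general double points. A cubic containing this scheme
and $H$ is $x_n$ times a quadric singular at $P_2$ and containing the line $op_1$. Such
quadrics form a space of dimension $52$, and $Z_2$ has $69-9-8=52$ general points off $H$.
So $Z_2$ is good, as in the proof of Lemma \ref{lem:good}.

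\smallskip
\emph{The cases $(3,4,4)$ and $(3,3,5)$, $n=3$.} Here $k=15$ and $16$. Let $\Gamma$ be the
elliptic base curve of a general pencil of quadrics. We apply Lemma \ref{lem:sub} to
$Y=X_{|\Gamma}$, which spans a space of dimension $44$, with $h=11$. A section singular at
$11$ general points of $Y$ vanishes on $Y$, as one sees by giving $4a_j-11$ of the points
$\lambda=\be_j$. So it lies in $\bigoplus I_\Gamma(a_j)$, where
$\dim I_\Gamma(a)=8,19,36$ for $a=3,4,5$.

To show that it is zero we may specialize the $\lambda$'s anew. Give $\lambda=\be_j$ to
$m_j$ points on $\Gamma$ and to $\tau_j$ points off $\Gamma$, where $(m_j,\tau_j)$ is
$$(2,0),(6,1),(3,3)\ \text{ for }(3,4,4),\qquad(0,1),(0,1),(11,3)\ \text{ for }(3,3,5).$$
In each component $2m_j+3\tau_j+k-11=\dim I_\Gamma(a_j)$. The simple points are general, so
it suffices to show that the singular points impose independent conditions. The $m_j$
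points impose two each, because $I_\Gamma(a)$ surjects onto
$H^0(\oo_\Gamma(a-2))^{\oplus2}$. The remaining system contains the products $QF$, with $Q$
in the pencil and $F$ passing through the $m_j$ points. This settles $\tau_j\le1$. For
$\tau_j=3$ call the points $z_1,z_2,z_3$, and let $Q_i$ be the member of the pencil through
$z_i$.

In degree $4$, let $R$ be the set of three points on $\Gamma$. It suffices to show that the
forms singular at $z_1,z_2$ define a generically finite map. They include $Q_1F$ and
$Q_2F'$, where $F,F'$ are quadric cones through $R\cup\{z_1,z_2\}$ with vertices $z_2,z_1$.
These two pencils of cones cut out the twisted cubics through the five points. On a general
one, $Q_1F/Q_2F'$ is nonconstant: otherwise the curve would meet $\Gamma$ in length at least
$5$, whereas it meets $\Gamma$ only in $R$, transversally.

In degree $5$, consider the $12$-dimensional space of forms
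$Q_2Q_3l_1+Q_1Q_3l_2+Q_1Q_2l_3$, with $l_i$ linear. Singularity at the $z_i$ forces
$l_i=\mu_i\Pi_i$, where $\Pi_i=dQ_i(z_i)$, and
$$\mu_i+\sum_{j\ne i}\mu_j\Pi_j(z_i)/Q_j(z_i)=0\qquad(i=1,2,3).$$
For $z_2\in\Pi_3$ and $z_1\in\Pi_2\cap\Pi_3$ this system is triangular. So in general all
$\mu_i=0$, and the $12$ conditions are independent. This completes the proof of
Theorem~\ref{thm:C}. \qed

\subsection{Cubics and quadrics}

\begin{prop}\label{prop:cubics}
For $n\ge3$, neither $(3,3)$ nor $(3,3,3)$ is identifiable.
\end{prop}
\begin{proof}
\emph{An induction step.} Suppose that $r\ge2$ cubics are perfect on both $H$ and $\p^n$,
with $k'$ and $k$ summands, and that $r\le k-k'\le n+1$. We claim that $D\ge2$ on $H$ implies
$D\ge2$ on $\p^n$. A section singular at $k'$ general points of $Y=X_{|H}$ is $x_n\rho$,
where $\rho\in S_2^r$ vanishes at those points. On $S_2^r$, the other $k-k'$ double points
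impose independent conditions, as one sees by placing them over coordinate points. They
leave a space of dimension $k'$. It restricts injectively to $Y$, because the $\lambda$'s
span $\C^r$. So $\rho=0$, and Lemma \ref{lem:sub} proves the claim.

\emph{Three cubics.} Here $k=N_2$ and $k-k'=n+1$, so it suffices to prove $D\ge2$ in the
plane. This case goes back to London \cite{Lo}; we include a proof. Six general points
$(z_i,\lambda_i)$ of $X=\p^2\times\p^2$ have independent tangent spaces, as one sees by using
each $\be_j$ twice.

For a cubic $g(x,y)$ through the $z_i$, let $\phi_g$ be the time-one flow of
$g_y\partial_x-g_x\partial_y$. On a smooth curve $g=0$ it is a translation. Consider the map
$(g,M)\mapsto(M\phi_g(z_i))_i\in(\p^2)^6$, for small $g$ and $M\in PGL_3$. Its differential at
$(0,1)$ is injective. Indeed, a projective vector field that agrees with
$g_y\partial_x-g_x\partial_y$ at the $z_i$ agrees with it everywhere, as no conic contains the
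$z_i$. It is then divergence free, hence affine. So $\deg g\le2$ and $g=0$.

Source and target both have dimension $12$. Hence six general points of $X$ lie on an elliptic
curve of degree $9+3=12$, and Lemma \ref{lem:sub} applies with $h=6$.

\emph{Two cubics.} Here $k=(n+1)(n+3)/3$, so $n\not\equiv1\pmod3$. If $n$ is odd, then $k$ is
even and $w=0$. If $6\mid n$, the induction step applies, with $k-k'=2n/3+1$.

Let $n\equiv2\pmod3$, and let $3^\mu$ be the largest power of $3$ dividing $n+1$. Then
$3^\mu\nmid k$. Over a suitable field $K\supset\C$ there is a central simple algebra of degree
$n+1$, exponent $3$ and index $3^\mu$: take matrices over a tensor product of $\mu$ generic
symbol algebras of degree $3$. The bundle $\oo(3)$ descends to its Severi--Brauer variety
\cite{GS}. So pairs of cubics descend to a $K$-vector space, whose $K$-points are dense.
Identifiability would attach to a general $K$-point a Galois invariant set of $k$ points.
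This is impossible, since the index divides the degree of every zero-cycle.
\end{proof}

A general form of degree at least $4$ has $N_2$ independent second derivatives, so it needs
at least $N_2$ summands. Hence a reduced identifiable $\ba$ with $a_1=2$ has $a_r\le3$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
The two listed cases are classical. In neither is $k=N_a$ for some $a\ge2$, so it suffices to
treat reduced $\ba$. By \cite[Theorem 1]{GM}, Theorem \ref{thm:C} and Proposition
\ref{prop:cubics}, we may assume $r\ge2$, $a_1=2$ and $a_r\le3$.

For $r=3$, equation \eqref{eq:Delta} shows that the only perfect case is $(2,2,2)$ with $n=3$
and $k=5$. It has $D=0$ by a theorem of Toeplitz, see \cite{CaCh}. For $(2,3)$, the map
$(g_1,g_2)\mapsto x_{n+1}g_1+g_2$ identifies the tangential projection with the map given by
the cubics of $\p^{n+1}$ singular at $k$ general points. Such a map is not birational in
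dimension at least $4$ \cite[Theorem 2]{GM}, so $D\ne1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(2)]
By part (1), Lemma \ref{lem:red} and Theorem \ref{thm:A}, we may assume $n\ge3$, $r\ge4$ and
$\ba$ reduced. Put $b=a_r$. Only finitely many $(n,b)$ with $b\ge4$ satisfy $T_b<10n^3r$.
Apart from these, Theorem \ref{thm:C} leaves only cases with $b<r$ in which the degrees are
all equal or all at most $3$. By \eqref{eq:Delta}, $n+r$ then divides
$(b-r_1)\,r(r-1)\cdots(r-b+1)$. This integer is nonzero, since $r_1=b<r$ would give
$k=N_{a_1}$. So $n$ is bounded.
\end{proof}

\begin{thebibliography}{AGMO}
\bibitem[AH]{AH} J. Alexander, A. Hirschowitz, \emph{Polynomial interpolation in several variables}, J. Algebraic Geom. 4 (1995).
\bibitem[An]{An} E. Angelini, \emph{A counterexample to a conjecture on simultaneous Waring identifiability}, arXiv:2304.03186.
\bibitem[AGMO]{AGMO} E. Angelini, F. Galuppi, M. Mella, G. Ottaviani, \emph{On the number of Waring decompositions for a generic polynomial vector}, J. Pure Appl. Algebra 222 (2018); numbering as in arXiv:1601.01869.
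\bibitem[AC]{AC} E. Arbarello, M. Cornalba, \emph{Footnotes to a paper of Beniamino Segre}, Math. Ann. 256 (1981).
\bibitem[Ba]{Ba} E. Ballico, \emph{On the weak non-defectivity of Veronese embeddings of projective spaces}, Cent. Eur. J. Math. 3 (2005).
\bibitem[BG]{BG} V. Beorchia, F. Galuppi, \emph{Generic identifiability of pairs of ternary forms}, Collect. Math., doi:10.1007/s13348-022-00363-8.
\bibitem[BO]{BO} M. C. Brambilla, G. Ottaviani, \emph{On partial polynomial interpolation}, Linear Algebra Appl. 435 (2011).
\bibitem[CaCh]{CaCh} E. Carlini, J. Chipalkatti, \emph{On Waring's problem for several algebraic forms}, Comment. Math. Helv. 78 (2003).
\bibitem[COV]{COV} L. Chiantini, G. Ottaviani, N. Vannieuwenhoven, \emph{On generic identifiability of symmetric tensors of subgeneric rank}, Trans. Amer. Math. Soc. 369 (2017).
\bibitem[CR]{CR} C. Ciliberto, F. Russo, \emph{Varieties with minimal secant degree and linear systems of maximal dimension on surfaces}, Adv. Math. 200 (2006).
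\bibitem[EH]{EH} D. Eisenbud, J. Harris, \emph{On varieties of minimal degree (a centennial account)}, Proc. Sympos. Pure Math. 46 (1987).
\bibitem[GM]{GM} F. Galuppi, M. Mella, \emph{Identifiability of homogeneous polynomials and Cremona transformations}, J. Reine Angew. Math. 757 (2019); numbering as in arXiv:1606.06895.
\bibitem[GS]{GS} P. Gille, T. Szamuely, \emph{Central simple algebras and Galois cohomology}, Cambridge Univ. Press, 2006.
\bibitem[Lo]{Lo} F. London, \emph{\"Uber die Polarfiguren der ebenen Curven dritter Ordnung}, Math. Ann. 36 (1890).
\bibitem[MM]{MM} A. Massarenti, M. Mella, \emph{Birational aspects of the geometry of varieties of sums of powers}, Adv. Math. 243 (2013).
\bibitem[Me]{Me} M. Mella, \emph{Singularities of linear systems and the Waring problem}, Trans. Amer. Math. Soc. 358 (2006).
\end{thebibliography}
\end{document}
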